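\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bvphi}{\boldsymbol{\varphi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\sym}{sym}

\begin{document}

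\title[Optimal regularity of a non-linear shell in FSI]{The optimal regularity of a non-linear shell interacting with a fluid in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fluid-structure interaction, weak solutions, Koiter shell, optimal regularity}

\begin{abstract}
We consider finite-energy weak solutions for a three-dimensional incompressible Navier--Stokes fluid enclosed by an undamped non-linear Koiter shell. Muha and Schwarzacher proved that the displacement belongs to $L^2_tH^{2+s}_x$ for $s<\frac12$. We determine the exact range of such estimates. For $1\le p\le\infty$, the displacement of every weak solution lies in $L^p_tH^{2+s}_x$ if and only if $s<\frac1p$, or $s=\frac1p$ and $p\ge2$. The same holds for the shell velocity and $L^p_tH^s_x$. In particular the endpoint $L^2_tH^{5/2}_x$ is attained, and in $L^1_t$ the shell gains almost a full derivative over its energy. The proof uses an endpoint trace theorem on non-Lipschitz domains and a localization of the fluid dissipation in the time frequency.
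\end{abstract}

\maketitle

\section{Introduction}

A thin elastic wall in contact with a viscous fluid, such as the wall of a blood vessel, is a basic example of fluid-structure interaction (FSI). A purely elastic wall has no smoothing mechanism of its own, so any regularity beyond the energy must come from the fluid. In this paper we find out exactly how much Sobolev regularity a non-linear Koiter shell receives from a three-dimensional Navier--Stokes fluid. Our main result (Theorem~\ref{thm:reg}) implies that the displacement $\eta$ of every finite-energy weak solution satisfies
\[
\eta\in L^2_tH^{5/2}_x\cap L^1_tH_x^{3-\eps},\qquad \pt\eta\in L^2_tH_x^{1/2}\cap L^1_tH_x^{1-\eps}\qquad(\eps>0).
\]
Theorem~\ref{thm:opt} shows that these bounds, interpolated with each other and with the energy, are the only valid ones of their kind.

Weak solutions were constructed for plates in \cite{CDEG,Gra}, for linear Koiter shells in \cite{LR}, and for a non-linear membrane energy in \cite{MC}. The non-linear Koiter energy was treated by Muha and Schwarzacher \cite{MS}; see \cite{MR,Min} for slip conditions and time-periodic solutions. The work closest to ours is \cite[Theorem 1.2]{MS}, which gives $\eta\in L^2_tH_x^{2+s}$ and $\pt\eta\in L^2_tH_x^s$ for $s<\frac12$. We know of no better estimate in the literature for arbitrary weak solutions of the undamped three-dimensional problem, even for linear shells.

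More is known under further assumptions. For linear undamped structures and regular data, strong solutions exist locally in three dimensions \cite{BMSS2} and for long times in two \cite{BMSS2,Liu}. For visco-elastic shells there is a Ladyzhenskaya--Prodi--Serrin criterion \cite{BMSS1} and a theory in critical spaces \cite{BG}. For linearized undamped systems on a fixed domain, the smoothing effect appears as Gevrey regularity of the semigroup \cite{BT,AMM}. For the fluid alone, the idea of giving up integrability in time to gain derivatives in space goes back to Foias, Guillop\'e and Temam \cite{FGT}.

\subsection{The coupled PDE}
We use the model of \cite{MS}, with all physical constants equal to one. Let $\Omega\subset\R^3$ be a bounded domain whose boundary is parameterized by a smooth embedding $\bvphi$ of $\omega=\R^2/\mathbb Z^2$. The outer unit normal $\bn$ points along $\partial_1\bvphi\times\partial_2\bvphi$. A normal displacement $\eta(t,y)$ produces the surface $\bvphi_\eta=\bvphi+\eta\bn$, which encloses a domain $\Omega_\eta(t)$. With $\bn(\eta)=\partial_1\bvphi_\eta\times\partial_2\bvphi_\eta$ and $\boldsymbol\sigma=2\sym\nabla\bu-\pi\mathbb I$, the equations for $\eta$, the velocity $\bu$ and the pressure $\pi$ are
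\begin{equation}\label{FSI}
\begin{aligned}
\pt\bu+(\bu\cdot\nabla)\bu&=\divg\boldsymbol\sigma,\quad\divg\bu=0&&\text{in }\Omega_\eta(t),\\
\pt^2\eta+\Ec_K'(\eta)&=-(\boldsymbol\sigma\circ\bvphi_\eta)\bn(\eta)\cdot\bn&&\text{in }\omega,\\
\bu\circ\bvphi_\eta&=\pt\eta\,\bn&&\text{in }\omega,\\
(\bu,\eta,\pt\eta)|_{t=0}&=(\bu_0,\eta_0,\eta_1).
\end{aligned}
\end{equation}
Here $\Ec_K$ is the non-linear Koiter energy \eqref{Koiter}.

\subsection{Main results}
Call a pair $(p,s)\in[1,\infty]\times[0,\infty)$ \emph{admissible} if
\[
s<\frac1p,\qquad\text{or}\qquad s=\frac1p\ \text{ and }\ p\ge2.
\]
The first theorem is the regularity estimate.

\begin{theorem}\label{thm:reg}
Let $(\bu,\eta)$ be a weak solution of \eqref{FSI} on $(0,T)$ in the sense of Definition~\ref{def:weak}. Then for every admissible pair $(p,s)$
\[
\|\eta\|_{L^p(0,T;H^{2+s}(\omega))}+\|\pt\eta\|_{L^p(0,T;H^s(\omega))}\le C.
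\]
The constant depends only on $p,s,T$, the reference geometry, the distance $\kappa$ from degeneracy in \eqref{range}, and the energy bound $C_0$.
\end{theorem}

The second theorem says that one choice of data rules out all other pairs, for every reference geometry.

\begin{theorem}\label{thm:opt}
There are data $(\bu_0,0,\eta_1)$ of arbitrarily small energy for which a weak solution exists, and for which every weak solution, on any interval $(0,T)$, satisfies
\[
\eta\notin L^p(0,T;H^{2+s}(\omega))\quad\text{and}\quad\pt\eta\notin L^p(0,T;H^s(\omega))
\]
whenever $(p,s)$ is not admissible.
\end{theorem}

\begin{remark}[Consequences for the geometry]
By Sobolev embedding, $\eta\in L^2(0,T;C^{1,1/2})$ and $\eta\in L^1(0,T;W^{2,r})$ for all $r<\infty$. So at almost every time the interface has curvature in every $L^r$, $r<\infty$. The estimate of \cite{MS} gives this for $r<4$.
\end{remark}

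\begin{remark}[On the hypotheses]
Theorem~\ref{thm:reg} uses no energy inequality, only finiteness of the energy norms. As in \cite{MS}, the shell stays in a tubular neighborhood of $\partial\Omega$. We take $\bvphi$ smooth, whereas \cite{MS} assumes $C^3$: third derivatives of $\bvphi$ occur as coefficients of the bending energy, and we have to differentiate them. The obstruction in Theorem~\ref{thm:opt} sits at $t=0$. We do not decide whether more holds on $(t_0,T)$ with $t_0>0$.
\end{remark}

\subsection{Novelty \& Significance}
No further gain for the shell was expected in \cite[Section 1.3]{MS}, because regularity of the three-dimensional fluid is not available. Theorem~\ref{thm:opt} confirms this for $p=2$, up to the endpoint. Theorem~\ref{thm:reg} shows that almost another half derivative can be gained by lowering $p$.

For $p=2$ we follow the idea of \cite{MS} and test with a derivative of the displacement. The new ingredient is a trace theorem into $H^{1/2}(\omega)$ (Proposition~\ref{prop:trace}). An $H^2$ graph need not be Lipschitz, and the trace theorems used for this problem \cite{LR,Muha} lose an arbitrarily small amount of regularity.

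For $p<2$ we need the rate at which the shell is damped. A shell wave of wave number $N$ has time frequency $N^2$, and the fluid should damp it at rate $N$. We prove a version of this for arbitrary weak solutions. Localizing in space would create commutators with the shell operator that are as large as the damping, so we localize in the time frequency. (Differentiation in time is also the starting point for strong solutions in \cite{BMSS2}.) All errors are then bounded by a quantity that is integrable in time. The localized energy inequality is useful only when these errors are small. At the other times we use a second energy, which belongs to the shell alone and cannot grow quickly.

\medskip
\noindent{\bf Outline of the paper:} Section~\ref{sec:weak} rewrites the Koiter energy and defines weak solutions. Section~\ref{sec:ext} contains the trace theorem and moves the system to $\Omega$. The case $p=2$ is proved in Section~\ref{sec:end}. Section~\ref{sec:diss} treats $p=1$ and completes the proof of Theorem~\ref{thm:reg}. Section~\ref{sec:opt} proves Theorem~\ref{thm:opt}.

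\section{Weak solutions}\label{sec:weak}

\subsection{The elastic energy}
{\bf Coordinates.}
Put $\Phi(y,z)=\bvphi(y)+z\bn(y)$. Fix $\alpha<0<\beta$ such that $\Phi$ is a diffeomorphism of $\omega\times[\alpha,\beta]$ onto its image, and fix $0<\kappa<\min\{|\alpha|,\beta\}$. We consider displacements with
\begin{equation}\label{range}
\alpha+\kappa\le\eta\le\beta-\kappa,\qquad\|\eta\|_{H^2(\omega)}\le C_0.
\end{equation}
The domain $\Omega_\eta$ arises from $\Omega$ by replacing $\Phi(\{\alpha<z<0\})$ with $\Phi(\{\alpha<z<\eta(y)\})$. Let $j=\det\nabla\Phi>0$, $j_0=j(\cdot,0)$ and $j_\eta=j(\cdot,\eta)=\bn\cdot\bn(\eta)$. The coercivity parameter $\gamma(\eta)$ of \cite{MS} equals $j_\eta/j_0$, so \eqref{range} bounds it from below.

Constants in $\lesssim$ and $\sim$ may depend on the geometry, $\kappa$, $C_0$, $T$ and the exponents in the estimate. We write $\|\cdot\|_r$ for the $L^r$ norm and $(\cdot,\cdot)$ for the bilinear $L^2$ pairing, on $\omega$ or on $\Omega$.

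\smallskip
\noindent{\bf The energy in the volume variable.}
The Koiter energy is
\begin{equation}\label{Koiter}
\Ec_K(\eta)=\frac14(\mathcal A\mathbf G,\mathbf G)+\frac1{48}(\mathcal A\mathbf R,\mathbf R),
\end{equation}
where
\[
G_{il}=\partial_i\bvphi_\eta\cdot\partial_l\bvphi_\eta-\partial_i\bvphi\cdot\partial_l\bvphi,\qquad
R_{il}=j_0^{-1}\partial_{il}\bvphi_\eta\cdot\bn(\eta)-\partial_{il}\bvphi\cdot\bn.
\]
We only use that the elasticity tensor $\mathcal A(y)$ is smooth, symmetric and positive definite on symmetric matrices. Introduce
\[
w=\int_0^\eta j(\cdot,z)\,dz,\qquad\rho=j_\eta^{-2},\qquad\Cc=\frac{\mathcal A}{24j_0^2}.
\]
Then $\eta$ is a smooth function of $(y,w)$. Both $\bn(\eta)$ and $\partial_{il}\bvphi_\eta-\partial_{il}\eta\,\bn$ are affine in $\nabla\eta$. Hence
\[
\Rc:=j_0\mathbf R=\nabla^2w+P(y,w,\nabla w),
\]
where $P$ is smooth and is a polynomial of degree at most two in $\nabla w$. Let $P'$ be its derivative with respect to $\nabla w$. A polynomial in $\nabla w$ with smooth coefficients depending on $(y,w)$ is bounded in $W^{1,r}(\omega)$ for $r<2$, hence in $H^s(\omega)$ for $s<1$. This applies to $P$, $P'$ and the membrane terms. The variation $\xi$ of $w$ corresponds to the variation $\xi/j_\eta$ of $\eta$. After one integration by parts in the membrane terms we get
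\begin{equation}\label{var}
\langle\Ec_K'(\eta),\xi/j_\eta\rangle=(\Cc\Rc,\nabla^2\xi+P'\nabla\xi)+(g_0,\xi),\qquad\|g_0\|_r\lesssim1\quad(r<2).
\end{equation}
The leading operator $\mathcal L_0=\divg\divg\Cc\nabla^2$ no longer depends on the solution.

\subsection{Weak coupled solutions}

\begin{definition}[Weak solution]\label{def:weak}
Let $T<\infty$. A pair $(\bu,\eta)$ is a weak solution if \eqref{range} holds for all $t$,
\[
\|\pt\eta\|_{L^\infty(0,T;L^2(\omega))}+\|\bu\|_{L^\infty(0,T;L^2(\Omega_\eta))}+\|\bu\|_{L^2(0,T;H^1(\Omega_\eta))}\le C_0,
\]
$\divg\bu=0$, $\bu\circ\bvphi_\eta=\pt\eta\,\bn$, $\eta(0)=\eta_0$, and the following holds. For every $\zeta\in L^\infty_tH^2_y\cap W_t^{1,\infty}L^2_y$ and every solenoidal $\bphi$, Lipschitz in $(t,x)$, with $\bphi\circ\bvphi_\eta=\zeta\bn$,
\begin{equation}\label{weak}
\begin{aligned}
\frac d{dt}\Big[\int_{\Omega_\eta}\bu\cdot\bphi+(\pt\eta,\zeta)\Big]
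={}&\int_{\Omega_\eta}\bu\cdot\pt\bphi+(\bu\otimes\bu-2\sym\nabla\bu):\nabla\bphi\\
&+(\pt\eta,\pt\zeta)-\langle\Ec_K'(\eta),\zeta\rangle
\end{aligned}
\end{equation}
in $\mathcal D'(0,T)$, and the bracket has the initial value $\int_{\Omega_{\eta_0}}\bu_0\cdot\bphi(0)+(\eta_1,\zeta(0))$.
\end{definition}

The definition in \cite{MS} admits more test functions and requires the energy inequality. So its solutions are covered on any bounded time interval where \eqref{range} holds.

\subsection{Fractional spaces}
We define $H^s(\omega)$, $s\in\R$, by Fourier series. The subspace with zero mean is $\dot H^s$, and $S_N$ is the projection onto the frequencies $|k|\le N$. We often use $H^{1/2}(\omega)\subset L^4(\omega)$, $H^{1/2}(\Omega)\subset L^3(\Omega)$ and $H^1(\Omega)\subset L^6(\Omega)$. Functions in $H^2(\omega)$ are multipliers on $H^s(\omega)$ for $|s|\le2$. This fact, the identity $\pt w=j_\eta\pt\eta$ and Moser's estimate for compositions give
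\begin{equation}\label{equiv}
1+\|w\|_{H^{2+s}}\sim1+\|\eta\|_{H^{2+s}},\qquad\|\pt w\|_{H^s}\sim\|\pt\eta\|_{H^s}\qquad(0\le s\le2).
\end{equation}
It therefore suffices to prove both theorems for $w$.

\section{Traces and solenoidal extensions}\label{sec:ext}

Let $\eta_r$ be the convolution of $\eta$ with an even non-negative mollifier at scale $r$. Then
\begin{equation}\label{zyg}
\|\partial_r\eta_r\|_\infty+r\|\nabla^2\eta_r\|_\infty+r\|\partial_r\nabla\eta_r\|_\infty\le C\|\eta\|_{H^2}\qquad(r>0).
\end{equation}
Indeed, the three Fourier multipliers are bounded by $C|k|\min\{|rk|,|rk|^{-1}\}$. Now apply Cauchy--Schwarz and $\sum_{k\ne0}|k|^{-2}\min\{|rk|^2,|rk|^{-2}\}\le C$.

The next proof uses a quasiconformal extension of Beurling--Ahlfors type \cite{BA}, in a form close to that of Semmes \cite{Sem}.

\begin{proposition}[Endpoint trace]\label{prop:trace}
If \eqref{range} holds, then $\|u\circ\bvphi_\eta\|_{H^{1/2}(\omega)}\lesssim\|u\|_{H^1(\Omega_\eta)}$ for all $u\in H^1(\Omega_\eta)$.
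\end{proposition}

\begin{proof}
The boundary is a continuous graph, so by density we may take $u$ smooth. Cut off $u\circ\Phi$ near $z=\alpha$, extend it by zero downwards, and dilate $z$. This gives a function $f$ on $\{z<h(y)\}$, where $h=\eps\eta$ and $\eps=\eps(C_0)$ is small. We have to estimate $f_0(y)=f(y,h(y))$. Clearly $\|f_0\|_2\lesssim\|\partial_zf\|_2$.

Fix $y_2$ and define, on the half cylinder $(\R/\mathbb Z)\times(0,\infty)$,
\[
\Gamma(y_1,r)=(y_1+r\partial_1h_r,\ h_r-r).
\]
With $l=\partial_1h_r$,
\[
\nabla\Gamma=\begin{pmatrix}1&l\\l&-1\end{pmatrix}+\begin{pmatrix}r\partial_1^2h_r&r\partial_r\partial_1h_r\\0&\partial_rh_r\end{pmatrix}.
\]
The first matrix is $\sqrt{1+l^2}$ times a reflection. By \eqref{zyg} the second has operator norm at most $\frac12$. Hence $\det\nabla\Gamma<0$ and $\|\nabla\Gamma\|_{\rm op}^2\le3|\det\nabla\Gamma|$, however large $l$ is.

The map $\Gamma$ differs from the homeomorphism $(y_1,r)\mapsto(y_1,h-r)$ by a bounded vector, which tends to zero uniformly as $r\to0$. By homotopy invariance of the degree, each point below the graph has exactly one preimage, and points above it have none. Since $\Gamma$ is open, it is a diffeomorphism onto $\{z<h(\cdot,y_2)\}$. Therefore
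\[
\iint|\nabla(f\circ\Gamma)|^2\,dy_1dr\le3\iint_{z<h}|\nabla f|^2\,dy_1dz.
\]
The boundary value of $f\circ\Gamma$ is $f_0(\cdot,y_2)$. Apply the trace inequality of the half cylinder and integrate in $y_2$. This gives $\sum_k|k_1||\hat f_0(k)|^2\lesssim\|\nabla f\|_2^2$. The same argument works for $k_2$.
\end{proof}

From now on $(\bu,\eta)$ is a weak solution. We have just shown that
\begin{equation}\label{wt}
\|\pt\eta\|_{H^{1/2}}+\|\pt w\|_{H^{1/2}}\lesssim\|\bu\|_{H^1(\Omega_\eta)}.
\end{equation}
By approximation, the divergence theorem holds for $H^1$ fields on $\Omega_\eta$. Applied to $\bu$, it shows that $\int_\omega w$ is constant in time.

We flatten the domain by a map that gains half a derivative, as is customary for free surfaces \cite{Bea}. Let $\chi$ be smooth, zero near $\alpha$ and one near $0$, with $0\le\chi'\le(|\alpha|-\kappa/2)^{-1}$. For small $\delta>0$ put
\[
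\Psi(t,\Phi(y,z))=\Phi(y,\hat z),\qquad\hat z=z+\chi(z)\eta_{\delta|z|}(t,y)\qquad(\alpha<z<0),
\]
and $\Psi(t,x)=x$ in the rest of $\Omega$. Set $F=\nabla\Psi$, $J=\det F$, $M=F/J$ and $U=\bu\circ\Psi$.

\begin{lemma}\label{lem:ale}
For $\delta$ small, $\Psi(t)$ is a diffeomorphism of $\Omega$ onto $\Omega_\eta(t)$ with $J\sim1$, and
\begin{equation}\label{Mn}
M\bn=\frac{j(y,z)}{j(y,\hat z)}\,\bn.
\end{equation}
The map $\eta\mapsto\Psi-\mathrm{id}$ is linear and bounded from $H^s(\omega)$ to $H^{s+1/2}(\Omega)$ for $s\ge\frac12$.
\end{lemma}

\begin{proof}
By \eqref{range} and \eqref{zyg}, $C\ge\partial_z\hat z\ge1-\frac{|\alpha|-\kappa}{|\alpha|-\kappa/2}-C\delta>0$. Also $F\bn=\partial_z\hat z\,\bn$ and $Jj(y,z)=j(y,\hat z)\partial_z\hat z$. This proves the first claims. A derivative of order $i$ of $\eta_{\delta|z|}(y)$ has Fourier coefficients bounded by $C|k|^i(1+|zk|)^{-1}|\hat\eta(k)|$. Squaring and integrating in $z$ proves the last claim for integer $s+\frac12$. The other cases follow by interpolation.
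\end{proof}

In particular $\|F\|_{W^{1,3}}\lesssim1$. A \emph{coefficient} will mean a tensor whose entries are polynomials in $F$ and $1/J$, for example $F^{-1}$, $M$ or $M^{-1}$. Coefficients are bounded uniformly in time in $W^{1,r}(\Omega)$ for $r<3$, and in $L^r(\Omega)$ for $r<\infty$. By \eqref{wt} and the chain rule,
\begin{equation}\label{U}
\|U\|_2\lesssim1,\qquad\|U\|_{W^{1,r}}+\|\pt\Psi\|_{H^1}\lesssim\|\bu\|_{H^1(\Omega_\eta)}\qquad(r<2).
\end{equation}

Our test space does not depend on time:
\[
\Xc=\{(q,\xi)\in H^1(\Omega)^3\times\dot H^2:\ \divg q=0,\ q\circ\bvphi=\xi\bn/j_0\}.
\]
On $\Xc$ we have $\|\xi\|_{H^{-1/2}}\lesssim\|q\|_2$ and $\|\xi\|_{H^{1/2}}\lesssim\|q\|_{H^1}$. For $\xi$ with zero mean, let $E\xi$ solve the homogeneous steady Stokes system in $\Omega$ with boundary value $\xi\bn/j_0$. Then
\begin{equation}\label{E}
\|E\xi\|_{H^{s+1/2}(\Omega)}\lesssim\|\xi\|_{H^s(\omega)}\qquad(-\tfrac12\le s\le\tfrac32).
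\end{equation}
For $s=\frac32$ this is the classical $H^2$ estimate \cite[Section IV.6]{Gal}. The case $s=-\frac12$ follows from it by duality, and the rest by interpolation. Thus the adjoint $E^*$ maps $L^2(\Omega)$ to $\dot H^{1/2}$.

Let $\Xc_0$ consist of the smooth pairs in $\Xc$ with $q\circ\Phi=\xi\bn/j$ near $\partial\Omega$. This field is solenoidal. Cutting it off in $z$ and applying the Bogovski\u{\i} operator in an interior subdomain gives a bounded extension $\dot H^2\to W^{1,r}(\Omega)$, which maps smooth functions to pairs in $\Xc_0$. Solenoidal fields with zero trace are limits of smooth compactly supported ones \cite[Chapter III]{Gal}. Hence, for $r=2,3$, every $(q,\xi)\in\Xc$ with $q\in W^{1,r}$ is a limit in $W^{1,r}\times H^2$ of pairs from $\Xc_0$.

\begin{proposition}[The system on the reference domain]\label{prop:ref}
For $(q,\xi)\in\Xc$ with $q\in W^{1,3}$,
\begin{equation}\label{ref}
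\frac d{dt}\big[(F^TU,q)+(\rho\pt w,\xi)\big]+\mathfrak d(q)+(\Cc\Rc,\nabla^2\xi+P'\nabla\xi)=\mathfrak c(q)+(g,\xi),
\end{equation}
where
\begin{align*}
\mathfrak d(q)&=\big(J\,(\nabla\bu)\circ\Psi,\ \nabla(Mq)F^{-1}\big),\\
\mathfrak c(q)&=\big(JU,\ \pt M\,q+\nabla(Mq)F^{-1}(U-\pt\Psi)\big).
\end{align*}
Moreover $\|g\|_1\lesssim1$ and, for $r<2$,
\begin{equation}\label{crude}
\|g\|_r\lesssim1+\|\bu\|_{H^1}^2,\qquad|\mathfrak c(q)|+|\mathfrak d(q)|\lesssim(1+\|\bu\|^2_{H^1})\|q\|_{W^{1,3}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(q,\xi)\in\Xc_0$. Take the Piola transform $\bphi=(Mq)\circ\Psi^{-1}$, which is solenoidal, and $\zeta=\xi/j_\eta$. By \eqref{Mn}, near the moving boundary $\bphi$ is the fixed smooth field $\xi\bn/j$. On compact subsets of $\Omega$ the map $\Psi$ is smooth in $x$, with derivatives that are Lipschitz in $t$. So $(\bphi,\zeta)$ may be used in \eqref{weak}. The divergence theorem gives
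\[
\int_{\Omega_\eta}\nabla\bu^T:\nabla\bphi=\int_{\Omega_\eta}\divg\big((\bu\cdot\nabla)\bphi\big)=-\int_\omega\frac{\partial_zj(\cdot,\eta)}{j_\eta}\,\pt\eta\,\xi.
\]
A change of variables now yields \eqref{ref}, with $g_0$ from \eqref{var} and
\[
g=-g_0+\partial_zj(\cdot,\eta)\big(j_\eta^{-1}\pt\eta-j_\eta^{-2}(\pt\eta)^2\big).
\]
The bounds for $g$ follow from \eqref{wt}. Those for $\mathfrak c$ and $\mathfrak d$ follow from \eqref{U} and H\"older's inequality: use $L^5$ for $U$ and $\pt\Psi$, $L^{3/2}$ for $\pt M$, and $L^{5/2}$ for $\nabla(Mq)$. Density finishes the proof.
\end{proof}

For $q=E\xi$ the bracket in \eqref{ref} equals $(\Pi,\xi)$, where $\Pi=\rho\pt w+E^*(F^TU)$. We have $\|F^TU\|_{3/2}\lesssim1$ and $\|F^TU\|_2\lesssim\|\bu\|_{H^1}$. Hence \eqref{wt} and \eqref{E} give
\begin{equation}\label{Pi}
\|\Pi\|_2\lesssim1,\qquad\|\Pi\|_{H^{1/2}}\lesssim\|\bu\|_{H^1}.
\end{equation}

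\section{The endpoint result}\label{sec:end}

\subsection{Estimates for the structure}

\begin{proposition}\label{prop:end}
The function $D(t)=1+\|\bu(t)\|^2_{H^1(\Omega_\eta)}+\|w(t)\|^2_{H^{5/2}}$ satisfies $\int_0^TD\,dt\lesssim1$.
\end{proposition}

\begin{proof}
Let $\Sigma_n$ be the Fourier multiplier $|k|^{1/2}\chi_0(k/n)$, where $\chi_0$ is a smooth even cut-off equal to one near $0$. The function $\xi=\Sigma_n^2w$ is Lipschitz in time with values in a finite-dimensional subspace of $\dot H^2$. So we may test \eqref{ref} with $(E\xi,\xi)$, at the price of the term $(\Pi,\pt\xi)$. Uniformly in $n$,
\[
\|E\xi\|_{W^{1,3}}\lesssim\|\xi\|_{H^1}\lesssim1,\qquad\|\pt\xi\|_{H^{-1/2}}\lesssim\|\pt w\|_{H^{1/2}}.
\]
Thus \eqref{wt}, \eqref{crude} and \eqref{Pi} imply $\int_0^T(\Cc\Rc,\nabla^2\xi+P'\nabla\xi)\,dt\lesssim1$.

Put $y_n=\|\Sigma_n\nabla^2w\|_2$. The symbols of $\Sigma_n$ are uniformly Lipschitz on $\mathbb Z^2$, so the commutators $[\Sigma_n,\Cc]$ are uniformly bounded on $L^2$. Hence $(\Cc\nabla^2w,\nabla^2\xi)\ge cy_n^2-Cy_n$. Furthermore
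\[
|(\Cc P,\nabla^2\xi)|\lesssim\|P\|_{H^{1/2}}y_n\lesssim y_n,\qquad
|(\Cc\Rc,P'\nabla\xi)|\lesssim\|\Rc\|_2\|P'\|_4\|\nabla\xi\|_4\lesssim y_n.
\]
So $\int_0^Ty_n^2\,dt\lesssim1$, and we let $n\to\infty$.
\end{proof}

\subsection{Estimates for the fluid}
We next show that the fluid equation is a Stokes system up to terms of size $D$. Define
\[
v=M^{-1}U,\qquad A=F^TM,\qquad\BB X:Y=J(MXF^{-1}):(MYF^{-1}).
\]
Then $Av=F^TU$ and $\divg v=0$. By \eqref{Mn}, $v\circ\bvphi=\pt w\,\bn/j_0$. The coefficients $A$ and $\BB$ are symmetric and positive definite. Lemma~\ref{lem:ale} gives $\|F\|_\infty\lesssim1+\|\eta\|_{H^{2+\eps}}$. Interpolating between $H^2$ and $H^{5/2}$, we obtain for every $\eps>0$
\begin{equation}\label{slope}
\|F\|_\infty+\|A^{\pm1}\|_\infty+\|\BB^{\pm1}\|_\infty\lesssim D^\eps,\qquad\|v\|_2\lesssim D^\eps,\qquad\|v\|_{H^1}\lesssim D^{1/2+\eps}.
\end{equation}
The last bound also uses $\|\nabla F\|_3\lesssim1$.

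\begin{lemma}\label{lem:red}
For all $(q,\xi)\in\Xc$,
\begin{equation}\label{red}
\frac d{dt}\big[(Av,q)+(\rho\pt w,\xi)\big]+(\BB\nabla v,\nabla q)+(\Cc\Rc,\nabla^2\xi+P'\nabla\xi)=\mathfrak f(q),
\end{equation}
where $|\mathfrak f(q)|\lesssim D\|q\|_{H^{1/2+\eps}}$ for every $\eps\in(0,\frac12)$.
\end{lemma}

\begin{proof}
Let $\Hc$ be the class of functions with $\|f(t)\|_{W^{1,r}(\Omega)}\lesssim D(t)^{1/2}$ for all $r<2$. It is stable under multiplication by coefficients. It contains $U$, $\pt\Psi$ and $\nabla F$, hence also $v$ and $\nabla M$. Expand $\nabla(Mq)$ and $\nabla U=\nabla(Mv)$ by the product rule. Then both $\mathfrak c(q)$ and $\mathfrak d(q)-(\BB\nabla v,\nabla q)$ take the form
\begin{equation}\label{G01}
(G_1,\nabla q)+(G_0,q).
\end{equation}
Here $G_1$ is a sum of products $f_1f_2$ with $f_i\in\Hc$. Up to coefficients, $G_0$ is a sum of products $f_1\nabla f_2$ and $f_1f_2\nabla F$. Consequently $\|G_1\|_{W^{1,r}}+\|G_0\|_r\lesssim D$ for all $r<\frac32$, and $\|G_1\|_{L^r(\partial\Omega)}\lesssim D$ for all $r<2$.

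Integrate by parts in \eqref{G01}. The space $H^{1/2+\eps}(\Omega)$ embeds into $L^r(\Omega)$ for some $r>3$, and has traces in $L^r(\partial\Omega)$ for some $r>2$. This bounds \eqref{G01}, and by \eqref{crude} also $(g,\xi)$. Density extends the identity to all of $\Xc$.
\end{proof}

\section{Dissipation rewritten}\label{sec:diss}

Fix a small $\theta\in(0,\frac1{30}]$. For large $N$ put $\lambda=N^2$ and $K=N^\theta$. We write $f\la g$ if $f\le CN^{c\theta}g$. Here $c$ is an absolute constant, while $C$ may depend on $\theta$ but not on $N$ or $t$. Constants in $\lesssim$ may now depend on $\theta$ as well. Only finitely many values of $c$ occur. We take $\theta$ so small that $c\theta\le\frac1{10}$ for all of them, and then $N$ large.

\subsection{Localization in the time frequency}
Choose an integer $m\ge10/\theta$ and $\psi\in C_c^\infty(-1,1)$ with $\int\psi=1$ and $\int t^i\psi=0$ for $1\le i\le m$. The moments of $\psi_0=2\psi(2\,\cdot)-\psi$ vanish up to order $m$. So there are $\psi_i\in C_c^\infty(-1,1)$, $i\ge-m$, with $\psi_i'=\psi_{i+1}$ and $\int\psi_i=0$. Write $\psi^\lambda=\lambda\psi(\lambda\,\cdot)$, and similarly for other kernels. For a function $f$ on $(0,T)$, extended by zero, set
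\[
Q_if=\psi_i^\lambda*f,\qquad Qf=\big(K^{-|i|}Q_if\big)_{|i|\le m}.
\]
Tuples carry the Euclidean product norm and pairing. The weights make Bernstein's inequalities hold pointwise in time.

\begin{lemma}\label{lem:bern}
Let $f\in L^1(0,T;H)$ for a Hilbert space $H$. At every time, each of the two numbers $\|Qf\|_H$ and $\lambda^{-1}\|\pt Qf\|_H$ is at most $K$ times the other plus $CN^{-8}\|f\|_{L^1H}$.
\end{lemma}

\begin{proof}
We have $\pt Q_if=\lambda Q_{i+1}f$, and neighboring weights differ by a factor $K$. The unmatched components are $K^{-m}Q_{m+1}f$ and $K^{-m}Q_{-m}f$. Their norms are at most $CN^{-10}\lambda\|f\|_{L^1H}$.
\end{proof}

Let $\bar f=\psi_+^\lambda*f$, where $0\le\psi_+\in C_c^\infty(-1,1)$ and $\int\psi_+=1$. For $t\in\Ic=(1/\lambda,T-1/\lambda)$ put $I_t=(t-1/\lambda,t+1/\lambda)$ and
\[
V=Qv,\qquad Z=Qw,\qquad L\xi=\nabla^2\xi+\overline{P'}\nabla\xi,\qquad D_*=\lambda\int_{I_t}D.
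\]
These are defined on $\Ic$, and $2\le D_*\lesssim N^2$. The components of $(V,\pt Z)$ are smooth functions of time with values in $\Xc$, and $Z$ has zero mean. Since $\|\overline{P'}\|_4\lesssim1$, interpolation gives
\begin{equation}\label{L}
\|L\xi\|_2\lesssim\|\xi\|_{H^2}\lesssim\|L\xi\|_2+\|\xi\|_2.
\end{equation}
We measure the solution at time frequency $\lambda$ by
\[
e=\|V\|_{(N)}+b,\qquad\text{where}\quad\|q\|_{(N)}=N^{1/2}\|q\|_2+N^{-1/2}\|q\|_{H^1},\quad b=D_*/N.
\]
Since $e\ge b\ge1/N$, the remainders from Lemma~\ref{lem:bern} are negligible in all that follows. The main estimate of the paper is the following.

\begin{proposition}\label{prop:damp}
$\int_\Ic e\,dt\la N^{-1}$.
\end{proposition}

We begin its proof with the commutators.

\begin{lemma}\label{lem:comm}
On $\Ic$ we have
\begin{equation}\label{rough}
\|\bar A^{\pm1}\|_\infty+\|\bar\BB^{\pm1}\|_\infty+\|V\|_2+\|Q(Av)\|_2\la1,\qquad\|V\|_{H^1}+\|\pt\bar\rho\|_4\la N,
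\end{equation}
and, for $i=0,1$,
\begin{align*}
\lambda^{-i}\|\pt^iQ(Av)-\bar A\pt^iV\|_2+\lambda^{-1}\|\pt\bar A\,V\|_2&\la N^{-3/2}D_*,\\
\|Q(\BB\nabla v)-\bar\BB\nabla V\|_2&\la N^{-1/2}D_*,\\
\lambda^{-i}\|\pt^iQ(\rho\pt w)-\bar\rho\,\pt^{i+1}Z\|_2+\lambda^{-1}\|\pt\bar\rho\,\pt Z\|_2&\la N^{-2}D_*,\\
\|Q(P'\otimes\Rc)-\overline{P'}\otimes Q\Rc\|_2&\la N^{-1}D_*,\\
\|Q\Rc-LZ\|_2+\lambda^{-1}\|\pt\overline{P'}\,\nabla Z\|_2&\la N^{-2}D_*.
\end{align*}
\end{lemma}

\begin{proof}
The first bound in \eqref{rough} follows from \eqref{slope}, positivity and Jensen's inequality. For $\sigma,\tau\in I_t$ write $[f]=f(\sigma)-f(\tau)$, and put $\Xi^2=1+(D(\sigma)+D(\tau))/D_*$. The mean of $\Xi^2$ over $I_t^2$ is bounded. By \eqref{wt}, $\|[w]\|_{H^{1/2}}\lesssim N^{-2}D_*^{1/2}$. Also $\|[w]\|_{H^{5/2}}\lesssim D_*^{1/2}\Xi$, and both bounds hold for $\eta$ too. Thus
\[
\|[w]\|_{H^s}+\|[\eta]\|_{H^s}\lesssim N^{s-5/2}D_*^{1/2}\,\Xi^{(2s-1)/4}\qquad(\tfrac12\le s\le\tfrac52).
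\]
By \eqref{slope}, any fixed power of $\|F(\sigma)\|_\infty+\|F(\tau)\|_\infty$ is $\lesssim(N\Xi)^\theta$. Use Lemma~\ref{lem:ale} and take $s=1$, $2+\theta$, $\frac12$, $\frac32$ in turn. This gives
\[
N^{3/2}\|[A]\|_3+N^{1/2}\|[\BB]\|_\infty+N^2\|[\rho]\|_4+N\big(\|[P']\|_4+\|[\nabla w]\|_4\big)\la D_*^{1/2}\Xi^{4/5}.
\]
At time $\sigma$ we also have
\[
\|v\|_{H^1}+\|\pt w\|_4+\|\Rc\|_4\la D_*^{1/2}\Xi^{6/5}.
\]
An expression $\lambda^{-i}(\pt^iQ(f_1f_2)-\bar f_1\pt^iQf_2)$ is a mean of $[f_1]f_2(\sigma)$ over $I_t^2$ with a bounded weight. Likewise $\lambda^{-1}\pt\bar f$ and $Qf$ are such means of $[f]$, because their kernels have integral zero. H\"older's inequality now gives all claims except the one for $Q\Rc-LZ$.

That term is a weighted mean of $[P]-P'(\tau)[\nabla w]$. Since $P$ is quadratic in $\nabla w$, this is bounded pointwise by
\[
C|[\nabla w]|^2+C|[w]|\big(1+|\nabla w(\sigma)|^2\big).
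\]
Its $L^2$ norm is $\lesssim\|[w]\|_{H^{3/2}}^2+\|[w]\|_{H^{1/2}}\lesssim N^{-2}D_*\Xi$.
\end{proof}

Apply $Q$ to \eqref{red} and use Lemma~\ref{lem:comm}, together with $\|\xi\|_2\lesssim\|q\|_{H^{1/2+\theta}}$ and $N^{-1}\|\xi\|_{H^1}\lesssim\|\xi\|_2+N^{-2}\|\xi\|_{H^2}$. For every $t\in\Ic$ and every $(q,\xi)\in\Xc^{2m+1}$ we obtain
\begin{equation}\label{F1}
\begin{aligned}
&\big|(\pt Q(Av),q)+(\bar\BB\nabla V,\nabla q)+(\bar\rho\,\pt^2Z,\xi)+(\Cc LZ,L\xi)\big|\\
&\qquad\la Nb\big(\|q\|_{H^{1/2+\theta}}+N^{-1/2}\|q\|_{H^1}+N^{-2}\|\xi\|_{H^2}\big).
\end{aligned}
\end{equation}
By the first commutator estimate and interpolation, also
\begin{equation}\label{F2}
\begin{aligned}
&\big|(\bar A\pt V,q)+(\bar\BB\nabla V,\nabla q)+(\bar\rho\,\pt^2Z,\xi)+(\Cc LZ,L\xi)\big|\\
&\qquad\la Nb\big(\|q\|_{(N)}+N^{-2}\|\xi\|_{H^2}\big).
\end{aligned}
\end{equation}

\subsection{Coercivity of the dissipation}
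Lemma~\ref{lem:bern} and the trace inequalities on $\Xc$ give, for $|s|\le\frac12$,
\begin{equation}\label{basic}
\|\pt V\|_{(N)}\la N^2e,\qquad\|\pt^iZ\|_{H^s}\la N^{s+2i-2}e\quad(i=0,1,2).
\end{equation}
Test \eqref{F2} with $(EZ,Z)$. By \eqref{basic} and \eqref{E}, the first three terms are $\la e^2$. With \eqref{L} we get $\|Z\|_{H^2}^2\la e^2+e\|Z\|_{H^2}$. Hence, using Lemma~\ref{lem:bern} again,
\begin{equation}\label{ZH2}
\|Z\|_{H^2}+N^{-2}\|\pt Z\|_{H^2}\la e.
\end{equation}

For a function $f$ on $\omega$ put $\Pc f=(f-c_f)/\bar\rho$, where the constant $c_f$ makes the mean of $\Pc f$ zero. Since $\bar\rho\sim1$ is bounded in $H^2$, the operator $\Pc$ is uniformly bounded on $H^s$ for $|s|\le2$. Also $(\bar\rho\,\Pc f,\xi)=(f,\xi)$ if $\xi$ has zero mean.

\begin{lemma}\label{lem:coer}
On $\Ic$ we have $e\la N^{-1/2}\|\nabla V\|_2+b$.
\end{lemma}

\begin{proof}
Let $a=N^{-1/2}\|V\|_{H^1}+b\le e$. It suffices to show $e\la a$, since the term $N^{-1/2}\|V\|_2\le e/N$ can then be absorbed. Put $W=\lambda^{-1}\pt V$ and $\zeta=\lambda^{-1}\pt^2Z$. By Lemma~\ref{lem:bern},
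\[
\|W\|_{(N)}\la e,\qquad\|\zeta\|_{H^{1/2}}\la N^{1/2}a,\qquad e\la N^{1/2}\|W\|_2+a.
\]
By \eqref{F2} and \eqref{ZH2},
\begin{equation}\label{F3}
|(\bar AW,q)+(\bar\rho\zeta,\xi)|\la N^{-1}a\|q\|_{(N)}+N^{-2}e\|\xi\|_{H^2}.
\end{equation}
Let $1\le\Lambda\le N^{1/5}$ and $\zeta^\sharp=\zeta-S_\Lambda\zeta$. The constants below do not depend on $\Lambda$.

First take $f$ with $\|f\|_{H^{1/2}}=1$ and frequencies in $\Lambda<|k|\le N/\Lambda$. For $\xi=\Pc f$ and $q=E\xi$ we have
\[
\|q\|_2\lesssim\Lambda^{-1},\qquad\|q\|_{(N)}\lesssim N^{1/2}\Lambda^{-1},\qquad\|\xi\|_{H^2}\lesssim(N/\Lambda)^{3/2}.
\]
So \eqref{F3} yields $|(\zeta,f)|\la N^{-1/2}e/\Lambda$. For the frequencies above $N/\Lambda$ we use the bound on $\|\zeta\|_{H^{1/2}}$. Together,
\begin{equation}\label{sharp}
\|\zeta^\sharp\|_{H^{-1/2}}\la N^{-1/2}(e/\Lambda+\Lambda a).
\end{equation}

Next take $\xi=S_\Lambda\zeta$ and $q=W-E\zeta^\sharp$. Then $\|q\|_{(N)}\la e$ and $\|\xi\|_{H^2}\lesssim\Lambda^{5/2}\|\zeta\|_{H^{-1/2}}\la e$. Moreover
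\[
(\bar\rho\zeta,\xi)\ge c\|\xi\|_2^2-C\Lambda^{1/2}\|\zeta^\sharp\|_{H^{-1/2}}\|\xi\|_2\ge-C\Lambda\|\zeta^\sharp\|_{H^{-1/2}}^2.
\]
Now \eqref{F3}, \eqref{sharp} and \eqref{E} give
\[
N\|W\|_2^2\la e(e/\Lambda+\Lambda a)+\Lambda(e/\Lambda+\Lambda a)^2+ae+e^2/N.
\]
Therefore $e^2\le C_1N^{c_1\theta}(e^2/\Lambda+\Lambda^3ae)$ for some $C_1\ge1$ and $c_1$. Choose $\Lambda=2C_1N^{c_1\theta}$, which is allowed for large $N$.
\end{proof}

\subsection{Two energies}
The localized total energy is
\[
\Ec=(\bar AV,V)+(\bar\rho\,\pt Z,\pt Z)+(\Cc LZ,LZ).
\]
For the shell alone we correct the velocity by the momentum of the fluid carried along with it:
\[
Y_1=\Pc S_NE^*Q(Av),\qquad Y=\pt Z+Y_1,\qquad\Ec_s=(\bar\rho Y,Y)+(\Cc LZ,LZ).
\]
Put also $\tilde\Ec=\Ec_s+e^2/N^2$.

\begin{lemma}\label{lem:two}
There is a number $\Theta$, independent of $t$, with $1\le\Theta\la1$, such that on $\Ic$
\begin{gather}
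\Ec'\le-\Theta^{-1}Ne^2+\Theta Nb^2,\label{e1}\\
|\Ec_s'|\le\Theta Ne\,\tilde\Ec^{1/2},\label{e2}\\
|\Ec-\tilde\Ec|\le\Theta e^2/N,\qquad\tilde\Ec\le\Theta^2\min\{1,e^2\},\qquad e\le\Theta N.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Test \eqref{F2} with $(V,\pt Z)$. By \eqref{ZH2} the right-hand side is $\la Nbe$. By Lemma~\ref{lem:comm}, so are the terms
\[
(\pt\bar A\,V,V),\qquad(\pt\bar\rho\,\pt Z,\pt Z),\qquad(\Cc LZ,\pt\overline{P'}\,\nabla Z).
\]
Hence $\frac12\Ec'+(\bar\BB\nabla V,\nabla V)\la Nbe$. Lemma~\ref{lem:coer} and Young's inequality give \eqref{e1}.

Lemma~\ref{lem:comm} and \eqref{basic} show that $\|\pt^iQ(Av)\|_2\la N^{2i-1/2}e$ for $i=0,1$. Hence
\[
\|Y_1\|_{H^{1/2}}\la N^{-1/2}e,\qquad\|Y_1\|_{H^2}\la Ne.
\]
We have $\Ec-\Ec_s=(\bar AV,V)-2(\pt Z,\bar\rho Y_1)-(\bar\rho Y_1,Y_1)$ and $\|\pt Z\|_{H^{-1/2}}\la N^{-1/2}e$. This gives the first bound in \eqref{e3}. The bound $\tilde\Ec\la e^2$ follows from \eqref{basic} and \eqref{ZH2}. The bounds $e\la N$ and $\tilde\Ec\la1$ follow from \eqref{rough} and the energy bounds for $w$.

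For $\xi$ with components in $\dot H^2$ we have $(\bar\rho Y,\xi)=(\bar\rho\,\pt Z,\xi)+(Q(Av),ES_N\xi)$. So $(\pt(\bar\rho Y),\xi)+(\Cc LZ,L\xi)$ differs from the expression in \eqref{F1}, with $q=E\xi$, by
\[
(\pt\bar\rho\,\pt Z,\xi)-(\pt Q(Av),E(1-S_N)\xi)-(\bar\BB\nabla V,\nabla E\xi).
\]
Since $\|E(1-S_N)\xi\|_2\lesssim N^{-1/2}\|\xi\|_2$, we conclude from \eqref{E} and interpolation that
\begin{equation}\label{F4}
|(\pt(\bar\rho Y),\xi)+(\Cc LZ,L\xi)|\la Ne\big(\|\xi\|_2+N^{-2}\|\xi\|_{H^2}\big).
\end{equation}
Now
\[
\tfrac12\Ec_s'=(\pt(\bar\rho Y),Y)+(\Cc LZ,LY)-\tfrac12(\pt\bar\rho\,Y,Y)+(\Cc LZ,\pt\overline{P'}\,\nabla Z-LY_1).
\]
For the first two terms use \eqref{F4} with $\xi=Y$. By Lemma~\ref{lem:bern}, \eqref{L} and \eqref{basic},
\[
N^{-2}\|Y\|_{H^2}\la\|LZ\|_2+e/N\lesssim\tilde\Ec^{1/2}.
\]
For the other terms, Lemma~\ref{lem:comm} and the bounds for $Y_1$ show that $\pt\bar\rho\,Y$, $\pt\overline{P'}\,\nabla Z$ and $LY_1$ have $L^2$ norm $\la Ne$. This proves \eqref{e2}.
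\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:damp}]
We average over times slightly longer than $1/\lambda$. This makes the difference of the two energies negligible. Let $\mu=N^2/(4\Theta^2)$ and $\ell=K/\mu\la N^{-2}$. Let $\varpi$ be the multiple of $(\exp(-\mu|t|)-\exp(-K))_+$ with integral one. It is supported in $[-\ell,\ell]$, where $|\varpi'|\le\mu\varpi+\mu^2\exp(-K)$. On $\Ic'=(1/\lambda+\ell,T-1/\lambda-\ell)$ define positive functions by
\[
X^2=\varpi*\tilde\Ec,\qquad\mathsf e^2=\varpi*e^2,\qquad\mathsf b^2=\varpi*b^2.
\]
Then $\mathsf e/N\le X\le\Theta\min\{1,\mathsf e\}$. Since $1/N\le e\le\Theta N$ and $K=N^\theta$, we have $|\varpi'|*e^2\le2\mu\mathsf e^2$ for large $N$. Lemma~\ref{lem:two} gives two estimates:
\begin{align*}
(X^2)'&=\varpi*\Ec'+\varpi'*(\tilde\Ec-\Ec)\le-\frac N{2\Theta}\mathsf e^2+\Theta N\mathsf b^2,\\
(X^2)'&=\varpi*\Ec_s'+N^{-2}\varpi'*e^2\le\Theta N\mathsf eX+\mathsf e^2\le2\Theta N\mathsf eX.
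\end{align*}
Where $\mathsf e\ge2\Theta\mathsf b$, the first one and $X\le\Theta\mathsf e$ give $X'\le-N\mathsf e/(8\Theta^2)$. Where $\mathsf e<2\Theta\mathsf b$, the second one gives $X'\le2\Theta^2N\mathsf b$. In both cases
\[
X'+\frac N{8\Theta^2}\,\mathsf e\le3\Theta^2N\mathsf b.
\]
The error now enters linearly. Since $N\mathsf b(t)\le\lambda\int_{|\tau-t|<\ell+1/\lambda}D(\tau)\,d\tau$, Proposition~\ref{prop:end} gives $\int_{\Ic'}N\mathsf b\lesssim\lambda\ell+1\la1$. Integrating and using $0\le X\le\Theta$, we find $\int_{\Ic'}\mathsf e\la1/N$. Finally $\varpi*e\le\mathsf e$, so
\[
\int_\Ic e\le\int_{\Ic'}\mathsf e+4\ell\sup_\Ic e\la N^{-1}.\qedhere
\]
\end{proof}

\subsection{Closing the estimates--Proof of Theorem~\ref{thm:reg}}
It remains to turn regularity in time into regularity in space. Fix $\eps\in(0,\frac12)$. On $\Ic$ we have $\|Qw\|_{H^2}+\|Q\pt w\|_2+\|Q\Pi\|_2\la e$, by \eqref{basic}, \eqref{ZH2} and Lemma~\ref{lem:comm}. Outside $\Ic$ these norms are bounded, by \eqref{Pi}, and are supported in a set of measure at most $4/\lambda$. Choose $\theta$ small in terms of $\eps$. Proposition~\ref{prop:damp} then gives, for $i=0,1$,
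\[
\|Q_iw\|_{L^1(\R;H^2)}+\|Q_i\pt w\|_{L^1(\R;L^2)}+\|Q_i\Pi\|_{L^1(\R;L^2)}\lesssim N^{-1+\eps}.
\]
For bounded $N$ this is trivial, so it holds for all $N\ge1$. We have $\psi^{2\lambda}*f-\psi^\lambda*f=Q_0f$, with time derivative $\lambda Q_1f$. Let $\lambda$ be a power of two. Summing over the dyadic scales above $\lambda$ for $w$ and $\pt w$, and below $\lambda$ for $\Pi$, we get
\begin{equation}\label{time}
\begin{aligned}
\|w-\psi^\lambda*w\|_{L^1H^2}+\|\pt w-\psi^\lambda*\pt w\|_{L^1L^2}&\lesssim N^{-1+\eps},\\
\|\pt(\psi^\lambda*\Pi)\|_{L^1L^2}&\lesssim N^{1+\eps}.
\end{aligned}
\end{equation}

Take $q=E\xi$ in \eqref{red}. Modulo functions of time only, this gives
\[
\pt\Pi+\mathcal L_0w=h,\qquad\|h\|_{H^{-1-\eps}}\lesssim D.
\]
Here we used \eqref{slope} and Lemma~\ref{lem:red} for the fluid terms. For the elastic terms we used that $P$ is bounded in $H^{1-\eps}$ and $P'\otimes\Rc$ in every $L^r$, $r<2$. The elliptic operator $\mathcal L_0$ has smooth coefficients and is an isomorphism $\dot H^{s+4}\to\dot H^s$ for every $s$. Hence on $\Ic$
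\[
\|(1-S_N)\psi^\lambda*w\|_{H^2}\lesssim N^{-1+\eps}D_*+N^{-2}\|\pt(\psi^\lambda*\Pi)\|_2.
\]
The set $(0,T)\setminus\Ic$ has measure at most $2N^{-2}$. So \eqref{time} and the energy bound yield
\[
\|(1-S_N)w\|_{L^1(0,T;H^2)}\lesssim N^{-1+\eps}.
\]
Next, moving the time derivative to the kernel,
\[
\|(1-S_N)\psi^\lambda*\pt w\|_{L^1(\Ic;L^2)}\lesssim\lambda\|(1-S_N)w\|_{L^1(0,T;L^2)}\lesssim N^{-1+\eps}.
\]
By \eqref{time} it follows that $\|(1-S_N)\pt w\|_{L^1(0,T;L^2)}\lesssim N^{-1+\eps}$. Sum over dyadic $N$ and recall that $\eps$ is arbitrary. This proves the theorem for $p=1$ and all $s<1$.

Proposition~\ref{prop:end} and \eqref{wt} give the pair $(2,\frac12)$, and $(\infty,0)$ is the energy bound. Interpolating $(\infty,0)$ with the pairs $(1,s)$, $s<1$, gives all pairs with $s<1/p$. Interpolating it with $(2,\frac12)$ gives $s=1/p$ for $p\ge2$. By \eqref{equiv} the proof is complete.\qed

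\section{The optimality result}\label{sec:opt}

We show that a shell wave of wave number $N$ survives for a time close to $1/N$. Then we superpose such waves.

\subsection{Oscillating test functions}
By the method of characteristics, the equation
\[
\Cc(\nabla\vartheta\otimes\nabla\vartheta):(\nabla\vartheta\otimes\nabla\vartheta)=\rho_0,\qquad\rho_0=j_0^{-2},
\]
has a smooth real solution on a small disc $O\subset\omega$. Necessarily $\nabla\vartheta\ne0$. Fix a real $a\in C_c^\infty(O)$ with $\int\rho_0a^2=2$.

A \emph{wave} is a family $\phi_N=\mathrm e^{iN\vartheta}a_N$, with $a_N$ bounded in $C^\infty$ and supported in $\operatorname{supp}a$. Integration by parts gives
\begin{equation}\label{wave1}
\|\phi_N\|_{H^{-s}}\lesssim N^{-s}\quad(s\ge0),\qquad|(f,\phi_N)|\lesssim N^{-1}\|f\|_{W^{1,1}}.
\end{equation}
Apply the second bound to $(S_Nf_1)(S_Nf_2)$ and estimate the rest of $f_1f_2$ in $L^1$. This gives
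\begin{equation}\label{wave2}
|(f_1f_2,\phi_N)|\lesssim N^{-1/2}\big(\|f_1\|_{H^{1/2}}\|f_2\|_2+\|f_1\|_2\|f_2\|_{H^{1/2}}\big).
\end{equation}

Let $\chi_1\in C_c^\infty(-1,1)$ equal one near $0$. For large $N$ define
\begin{gather*}
\mathbf p_N=\frac{a\,\nabla\vartheta}{iN|\nabla\vartheta|^2}\,\mathrm e^{iN\vartheta},\qquad\xi_N=\divg\mathbf p_N=\mathrm e^{iN\vartheta}\big(a+O(1/N)\big),\\
q_N\circ\Phi=j^{-1}\nabla\Phi\begin{pmatrix}-N\chi_1'(Nz)\,\mathbf p_N\\\chi_1(Nz)\,\xi_N\end{pmatrix}.
\end{gather*}
The field $q_N$ is the Piola transform of a solenoidal field. So the real and imaginary parts of $(q_N,\xi_N)$ belong to $\Xc_0$. It is supported in the layer $\Omega^N=\Phi(\{-1/N<z<0\})$, and $|q_N|+N^{-1}|\nabla q_N|\lesssim1$. For fixed $z$ it is a wave, uniformly in $z$. By the choice of $\vartheta$, the family $N^{-3}(\mathcal L_0\xi_N-N^4\rho_0\xi_N)$ is a wave too.

\begin{lemma}\label{lem:persist}
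Let $(\bu,\eta)$ be a weak solution with $\eta_0=0$, and put $m_N=(\bu_0,q_N)+(\rho_0j_0\eta_1,\xi_N)$. For large $N$ and almost every $t\le1/N$,
\begin{multline*}
\big|(\rho_0\pt w,\xi_N)-m_N\cos N^2t\big|+\big|N^2(\rho_0w,\xi_N)-m_N\sin N^2t\big|\\
\lesssim N^{1/2}\int_0^tD^{1/2}\,d\tau+N^{-1/4}.
\end{multline*}
\end{lemma}

\begin{proof}
Set $\pi_1=(F^TU,q_N)+(\rho\pt w,\xi_N)$ and $\pi_2=N^2(\rho_0w,\xi_N)$. Then $\pi_1(0)=m_N$ and $\pi_2(0)=0$. We claim that for $t\le1/N$
\begin{equation}\label{osc}
|\pi_1'+N^2\pi_2|+|\pi_2'-N^2\pi_1|\lesssim N^{1/2}D^{1/2}+N^{-1/4}D+N^{3/4}.
\end{equation}
The trace theorem on the surfaces $z=\mathrm{const}$ gives $\|f\|_{L^2(\Omega^N)}\lesssim N^{-1/2}\|f\|_{W^{1,3/2}(\Omega)}$. So the $L^2(\Omega^N)$ norm is $\lesssim N^{-1/2}$ for coefficients, and $\lesssim N^{-1/2}D^{1/2}$ for members of the class $\Hc$ from the proof of Lemma~\ref{lem:red}.

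We estimate the terms of \eqref{ref}. By the above, $|\mathfrak d(q_N)|\lesssim N^{1/2}D^{1/2}$. In the representation \eqref{G01} of $\mathfrak c$, the tensor $G_1$ is a product of $U$ with a member of $\Hc$, and $\|G_0\|_{4/3}\lesssim D$. Since $\|U\|_2\lesssim1$, we get $|\mathfrak c(q_N)|\lesssim N^{1/2}D^{1/2}+N^{-1/4}D$. Also $|(g,\xi_N)|\lesssim1$. By \eqref{wave1},
\[
|(w,\mathcal L_0\xi_N)-N^2\pi_2|\lesssim N^{1/2}\|w\|_{H^{5/2}}.
\]
The remaining elastic terms pair $\nabla\xi_N$, which is $N$ times a wave, with $\divg(\Cc P)$ and $P'\otimes\Cc\Rc$. These are sums of products $f_1f_2$ with $\|f_1\|_{H^{1/2}}\lesssim1$ and $\|f_2\|_{H^{1/2}}\lesssim D^{1/2}$. By \eqref{wave2} they contribute $\lesssim N^{1/2}D^{1/2}$. This bounds the first term of \eqref{osc}.

For the second term write
\begin{equation}\label{diff}
N^{-2}\pi_2'-\pi_1=((\rho_0-\rho)\pt w,\xi_N)-(F^TU,q_N).
\end{equation}
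Since $\eta_0=0$, we have $\|\rho-\rho_0\|_2\lesssim t\le1/N$. Interpolation with $H^2$ gives $\|\rho-\rho_0\|_{H^{1/2}}\lesssim N^{-3/4}$. By \eqref{wave2}, the first pairing in \eqref{diff} is $\lesssim N^{-3/2}D^{1/2}+N^{-5/4}$. By \eqref{wave1}, the second is
\[
\lesssim N^{-1}\int_{\Omega^N}(|F|+|\nabla F|)|U|+|F|^2|(\nabla\bu)\circ\Psi|\lesssim N^{-3/2}D^{1/2}.
\]
This proves \eqref{osc}.

Duhamel's formula now gives the lemma with $\pi_1$ in place of $(\rho_0\pt w,\xi_N)$. The difference of these two quantities is \eqref{diff}, which is $\lesssim N^{-1/2}$ by Cauchy--Schwarz.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}
For $k\ge k_0$, with $k_0$ large, put
\[
N_k=4^k,\qquad c_k=k^{-1/2}(\log k)^{-1},\qquad t_k=N_k^{-1}(\log k)^{-3}.
\]
Integration by parts shows that $(\rho_0\operatorname{Re}\xi_{N_l},\xi_{N_k})=\delta_{kl}+O(4^{-\max\{k,l\}})$. Since $\sum c_k^2<\infty$, the series
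\[
w_1=\sum_{k\ge k_0}c_k\operatorname{Re}\xi_{N_k}
\]
converges in $L^2(\omega)$. Its mean is zero, and its norm tends to zero as $k_0\to\infty$. Take $\eta_0=0$, $\eta_1=w_1/j_0$ and $\bu_0=Ew_1$.

By \cite[Theorem 1.1]{MS}, a weak solution exists on some time interval whenever $\eta_0\in H^2$ has no self-intersection, $\gamma(\eta_0)\ne0$, $\eta_1\in L^2$, and $\bu_0\in L^2$ is solenoidal with boundary value $\eta_1\bn$. Our data satisfy these conditions. Since $\eta$ is continuous, \eqref{range} holds for a short time.

Now consider any weak solution with these data. As $|(\bu_0,q_N)|\lesssim N^{-1/2}$, we have $m_{N_k}=c_k(1+o(1))$. Put $d_k=t_k^{-1/2}\int_0^{t_k}D^{1/2}$ for those $k$ with $2t_k<T$. The intervals $(t_k,2t_k)$ are disjoint, so Hardy's inequality gives
\[
\sum_kd_k^2\le4\int_0^T\Big(\frac1t\int_0^tD^{1/2}\Big)^2dt\lesssim\int_0^TD<\infty.
\]
Call $k$ \emph{good} if $d_k\le k^{-1/2}$. The sum of $1/k$ over the other indices is finite. Hence the sum of $1/k$ over the good indices diverges.

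For good $k$ and $t\le t_k$, the error in Lemma~\ref{lem:persist} is
\[
\lesssim(\log k)^{-3/2}d_k+N_k^{-1/4}=o(c_k).
\]
Since $N_k^2t_k\to\infty$, each of $|\sin N_k^2t|$ and $|\cos N_k^2t|$ exceeds $\frac12$ on at least half of the interval $T_k=(t_k/2,t_k)$. By \eqref{wave1} we conclude, for large good $k$,
\[
\min\big\{\|w\|_{L^p(T_k;H^{2+s})},\ \|\pt w\|_{L^p(T_k;H^s)}\big\}\gtrsim c_kN_k^st_k^{1/p}.
\]
If $s>1/p$, the right-hand side tends to infinity. If $s=1/p$ and $p<2$, its $p$-th power is $k^{-p/2}(\log k)^{-p-3}$, which exceeds $1/k$ for large $k$. The intervals $T_k$ are disjoint, so summing over good $k$ shows that both norms on $(0,T)$ are infinite. It suffices to consider $s\le2$, and then \eqref{equiv} transfers the conclusion to $\eta$.\qed

\end{document}
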